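\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cI{{\cal I}}
\def\cJ{{\cal J}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cY{{\cal Y}}
\def\cZ{{\cal Z}}
\def\fB{{\mathfrak B}}
\def\fP{{\mathfrak P}}
\def\fR{{\mathfrak R}}
\def\fm{{\mathfrak m}}
\def\bk{{\bf k}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Chat{{\widehat C}}
\def\Cbar{{\overline C}}
\def\Sbar{{\overline S}}
\def\vir{{\rm vir}}
\def\cl{{\rm cl}}
\def\Spec{\mathop{\rm Spec}}
\def\Spf{\mathop{\rm Spf}}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
}

\title{Universal expressions for singularities of stable maps\\
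in any genus and any target dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kazarian, Lando and Zvonkine found universal expressions for the singularity classes in versal families of curve-to-curve maps whose contracted components have genus~0. We obtain such expressions for targets of any dimension, contracted components of any genus, and all multisingularities defined by conditions on finite jets. The coefficients are unique and are given by a closed localization formula. On an arbitrary moduli space of stable maps, with no versality assumption, the same expression is supported on the maps whose germs are limits of the given singularity. It is a positive combination of the components of this locus whenever they have the expected dimension.
\end{abstract}

\section{Introduction}

\subsection{A family of stable maps} \label{Ssec:family}

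Fix integers $n\geq 1$ and $s\geq 0$. All stacks are algebraic over~$\C$, and Chow groups have rational coefficients. By a {\em family of stable maps} we mean the following data.

\begin{enumerate}
\item A family $C\to S$ of projective nodal curves, possibly disconnected, with $s$ marked points. The stack $S$ is smooth over the stack of all such curves.
\item Smooth quasi-projective morphisms $Y\to S$ and $\cY\to C$ of relative dimension~$n$, a line bundle $L$ on~$\cY$, and an identification of $\cY$ with $X\times_S Y$ over an open set $X\subset C$ that contains the marked points.
\item An open substack $B$ of the stack of sections $f$ of $\cY$ over the fibers of~$C$. It is a Deligne--Mumford stack of finite type on which every coherent sheaf is a quotient of a vector bundle.
\end{enumerate}

For each $f\in B$ we ask that $f^*L$ have nonnegative degree on every irreducible component of the curve and positive degree on every connected component. The irreducible components of degree~0 are called {\em ghosts}. They must be stable, lie in~$X$, and be mapped to points of~$Y$.

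The main example is a moduli space of nonconstant stable maps to the fibers of a smooth projective family, or an open part of it. There $X=C$ and $L$ is ample on the target. We allow $X\neq C$ in order to include functions with poles, which will serve as local models.

\subsection{Thom polynomials and ghosts: the background}

By Thom's principle~\cite{Thom}, the class of a singularity locus of a generic map is a universal polynomial in Chern classes. See~\cite{Kaz} for multisingularities, and~\cite{KL,Pis} for isolated singularities of maps of curves. Stable maps are not generic. All derivatives vanish on a ghost, so the ghosts contribute to every Thom polynomial. Ghosts of positive genus also make the moduli space singular and reducible.

Kazarian, Lando and Zvonkine~\cite{KLZ} found the corrected principle for $n=s=1$, for ghosts of genus~0, and for versal families. In~\cite{KLZ2} they treated multisingularities of rational functions and pointed out that the singularities of the moduli space obstruct their method in higher genus. For target curves, Nesterov and Schimpf~\cite{NS} related the cycles of stable maps and of admissible covers in all genera. For $n\geq 2$, Zinger~\cite{Z1} computed the boundary contributions for rational curves with a cusp in~$\PP^n$ and with a triple point or a tacnode in~$\PP^3$. Removing the ghosts without imposing any singularity is the subject of reduced Gromov--Witten theory~\cite{Z2,CMMP}.

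In this paper we remove, for algebraic families, the restrictions of~\cite{KLZ} on the dimension, the genus and the singularity, and then the versality assumption.

Several ingredients come from earlier work. The virtual class was split along the components of its normal cone, in genus~1, by Coates and Manolache~\cite{CM}. The role of the jets at the attaching points of a ghost is visible in the smoothing obstruction of Rezaee and Swaminathan~\cite{RS}. Our local models are versions of the Hurwitz spaces of~\cite{ELSV}. Determining universal coefficients on symmetric examples is Rim\'anyi's method~\cite{Rim}, and polynomial parts of localized classes, for a different torus action, appear in~\cite{NS}. The thickening used for Theorem~\ref{Thm:any} is in the spirit of global Kuranishi charts~\cite{AMS}, and it uses the stack of curves with a line bundle as in~\cite{CL}.

\subsection{Singularity types}

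\begin{definition}
A {\em shape} $\Gamma$ consists of a finite set of {\em vertices}, a genus $g_v$ for each vertex, a distribution of the marked points $1,\dots,s$ and of the {\em branches} $1,\dots,\ell$ among the vertices, and a partition of the vertices into {\em clusters}. A vertex with $s_v$ marked points and $\ell_v$ branches must have $\ell_v\geq 1$. It must be either {\em stable}, that is, $2g_v-2+s_v+\ell_v>0$, or {\em trivial}, that is, $g_v=0$ and $s_v=\ell_v=1$.
\end{definition}

Let $\oM_\Gamma$ be the product of the spaces $\oM_{g_v,s_v+\ell_v}$ over the stable vertices. The {\em complexity} of $\Gamma$ is $\chi(\Gamma)=\sum_v(2g_v-2+s_v+\ell_v)$. There are finitely many shapes of bounded complexity. We say that $\Delta$ is {\em deeper} than~$\Gamma$, and write $\Delta>\Gamma$, if it has greater complexity, or the same complexity and fewer clusters.

Each $f\in B$ has a shape, defined up to a renumbering of the branches. Its vertices are the connected components of the union of the ghosts and the marked points. Its branches are the germs of the other irreducible components along this union. Two vertices lie in one cluster if they have the same image in~$Y$.

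For $k\geq 1$ let $J^k$ be the space of $k$-jets of maps $(\C,0)\to(\C^n,0)$. Let $\cJ^k_\Gamma$ be the quotient stack of $\oM_\Gamma\times (J^k)^\ell$ by the group of $k$-jets of coordinate changes, one in the source for each branch and one in the target for each cluster.

\begin{definition}
A {\em singularity type} of shape $\Gamma$ is an integral closed substack $\Sigma\subset\cJ^k_\Gamma$.
\end{definition}

\begin{example}
For one trivial vertex, the equations $f'=\dots=f^{(m)}=0$ define the type~$A_m$. For any shape, the type $I_{\Gamma;k_1,\dots,k_\ell}$ requires the $i$th branch to have multiplicity at least~$k_i$. For $n=1$ these include all the types of~\cite{KLZ}. For $n\geq 2$ we also get the closure of every finitely determined left-right orbit, such as a higher cusp or a tacnode, as well as families of such orbits. Several clusters describe singularities at several points of the image.
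\end{example}

\subsection{Versal families} \label{Ssec:versal}

Let $B_\Gamma$ be the stack of maps $f\in B$ together with a presentation of the curve as a curve $C'$ with smooth points $z_1,\dots,z_\ell$, to which a curve $G\in\oM_\Gamma$ is glued according to~$\Gamma$. For a trivial vertex nothing is glued and $z_i$ is the marked point. We require that $G$ consist of ghosts, that $f^*L$ have positive degree on each connected component of~$C'$, and that each cluster be mapped to one point. There are natural maps
$$
B\stackrel{U}{\longleftarrow}B_\Gamma\stackrel{j}{\longrightarrow}\cJ^k_\Gamma .
$$
The map $U$ is finite, and $j$ records $G$ and the jets of $f|_{C'}$ at the points~$z_i$. Let $B^\circ_\Gamma\subset B_\Gamma$ be the open part where $C'$ has no ghosts and distinct clusters have distinct images. All other points of $B_\Gamma$ have deeper shapes.

Let $S_\Gamma\to S$ be the stack of curves with a presentation as above, shrunk to a neighborhood of the image of~$B_\Gamma$. Put $D=(k+1)\sum z_i\subset C'$. Let $S^k_\Gamma\to S_\Gamma$ be the stack of sections of $\cY$ over $G\cup D$ that map each cluster to one point of~$Y$. Then $j$ factors as
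\begin{equation} \label{Eq:factor}
B_\Gamma\longrightarrow S^k_\Gamma\longrightarrow\cJ^k_\Gamma .
\end{equation}
The second arrow is smooth. The first has the usual perfect obstruction theory for sections. Its tangent and obstruction spaces are $H^0$ and $H^1$ of $f^*T(-D)$ on~$C'$, where $T=T_{\cY/C}$.

Recall from~\cite{BF,Man} that a representable morphism with a perfect obstruction theory has a virtual pull-back. It commutes with proper push-forwards, flat pull-backs and Gysin maps, and it is functorial for compatible obstruction theories. Thus~\eqref{Eq:factor} defines a pull-back~$j^!$ and a class $[B_\Gamma]^\vir=j^![\cJ^k_\Gamma]$, which does not depend on~$k$.

\begin{definition}
A family is {\em versal of order~$N$} if, for every~$\Gamma$, the stack $B^\circ_\Gamma$ is smooth of its virtual dimension and $j\colon B^\circ_\Gamma\to\cJ^N_\Gamma$ is smooth.
\end{definition}

Equivalently, at each point of $B^\circ_\Gamma$ the tangent space to the fiber of $S^N_\Gamma\to\cJ^N_\Gamma$ maps onto $H^1(C',f^*T(-D))$, where $D=(N+1)\sum z_i$. This group vanishes, for instance, for maps to $\PP^n$ whose nonconstant components have large enough degrees.

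\begin{example}
For $n=1$ every moduli space of stable maps is versal of all orders. Indeed, the deformations of the pair $(C',D)$ give a map
$$
{\rm Ext}^1(\Omega_{C'},\cO(-D))\to H^1(C',f^*T(-D)).
$$
Its Serre dual is $df\colon H^0(f^*T^*\otimes\omega(D))\to H^0(\Omega_{C'}\otimes\omega(D))$, which is injective because $C'$ has no ghosts.
\end{example}

\subsection{Singularity loci and basic classes}

Let $\nu_i$ be the first Chern class of the cotangent line to the $i$th branch. Let $c_1(a),\dots,c_n(a)$ be the Chern classes of the tangent space to the target at the cluster~$a$. Since jet spaces are vector spaces and jet groups are unipotent extensions of general linear groups, we have, independently of~$k$,
$$
A^*(\cJ^k_\Gamma)=A^*(\oM_\Gamma)[\nu_i,c_r(a)].
$$
We denote this ring by $A^*(\cJ_\Gamma)$. For a branch $i$ in the cluster~$a$ we put
$$
e_i(u)=u^n+c_1(a)u^{n-1}+\dots+c_n(a),
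$$
and we drop the index if there is only one cluster. For $n=1$ this is $u-\xi$ in the notation of~\cite{KLZ}.

\begin{definition}
The {\em basic classes} are the classes
$$
\delta_\Gamma(P)=U_*j^!P=U_*\bigl(j^*P\cap[B_\Gamma]^\vir\bigr),\qquad P\in A^*(\cJ_\Gamma).
$$
\end{definition}

\begin{definition}
Let $\Sigma\subset\cJ^k_\Gamma$ be a singularity type and let $B$ be versal of order~$k$. Denote by $\Sigma(B)\subset B_\Gamma$ the closure of $B^\circ_\Gamma\cap j^{-1}(\Sigma)$. The {\em singularity classes} are $[\Sigma]=U_*[\Sigma(B)]$ and, more generally, $\gamma[\Sigma]=U_*(j^*\gamma\cap[\Sigma(B)])$ for $\gamma\in A^*(\cJ_\Gamma)$.
\end{definition}

In a family that is not versal, the closure has to be taken in the space of germs. The {\em $N$-jet} of a point of $B_\Gamma$ consists of all its ghosts and marked points, its presentation of shape~$\Gamma$, the coincidences among the images of the vertices, and the $N$-jets of all branches that are not ghosts, up to coordinate changes.

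\begin{definition}
For any family, the {\em limit locus} $B_\Sigma\subset B_\Gamma$ is the set of points whose $N$-jet, for all large~$N$, is also the $N$-jet of a point of $\Sigma(\widetilde B)$ in some family $\widetilde B$ that is versal of order~$N$.
\end{definition}

Lemma~\ref{Lem:det} will show that $B_\Sigma=\Sigma(B)$ if $B$ is versal of high enough order.

\subsection{Local models} \label{Ssec:models}

Fix a shape $\Gamma$ and a large integer~$M$. Let $S(\Gamma)\to\oM_\Gamma$ be the direct sum of the tangent lines at the points where the branches are attached. Denote its fiber coordinates by~$t_i$ and the corresponding cotangent classes by~$\psi_i$. In the universal curve over $S(\Gamma)$, blow up the $i$th attaching point over $\{t_i=0\}$, and let $\infty_i$ be the proper transform of the $i$th section. If $u_i$ is a local coordinate at that point, then $w_i=t_i/u_i$ is a coordinate on the projective line that appears at $t_i=0$. For a trivial vertex, add a separate projective line with the marked point at $w_i=0$ and with $\infty_i$ at infinity.

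Take one copy of $\C^n$ for each cluster. The {\em local model} $Z(\Gamma)$ parametrizes a point of $S(\Gamma)$ and a function on the corresponding curve, with poles of order at most $M$ at the points~$\infty_i$. On each connected component the function takes values in the space $\C^n$ of its cluster. This is a family of stable maps with $\cY=\cO(M\sum\infty_i)^{\oplus n}$ and $L=\cO(\sum\infty_i)$. Its shapes have complexity at most~$\chi(\Gamma)$. For $M\gg N$ it contains every $N$-jet of shape~$\Gamma$, and it is versal of order~$N$ because the groups $H^1(C',f^*T(-D))$ vanish.

A torus acts on $Z(\Gamma)$ by rescaling each pair $(t_i,w_i)$ and each coordinate of each~$\C^n$. The classes $\nu_i$ and $c_r(a)$ become equivariant parameters. The fixed locus is $\iota\colon\oM_\Gamma\to Z(\Gamma)$, given by $t=0$, $f=0$. By the localization theorem~\cite{Kre}, $\iota_*$ is invertible over the field of fractions of the equivariant parameters. For a singularity type $\Sigma$ of any shape, take its equivariant class on $Z(\Gamma)$ and put
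\begin{equation} \label{Eq:R}
R_\Gamma(\Sigma)=\iota_*^{-1}[\Sigma]\cdot\prod_a c_n(a)^{|a|}\prod_{i=1}^\ell\prod_{r=1}^M e_i(r\nu_i),
\end{equation}
where $|a|$ is the number of vertices in the cluster~$a$. If all $g_v$ vanish, then $Z(\Gamma)$ is a vector bundle over~$S(\Gamma)$. In this case $R_\Gamma(\Sigma)$ is the equivariant class $[\Sigma]$ divided by $\prod(-\nu_i-\psi_i)$, the product being over the branches at stable vertices.

\subsection{Main results}

\begin{theorem} \label{Thm:main}
For every singularity type $\Sigma$ there is a unique collection of classes $P_\Gamma\in A^*(\cJ_\Gamma)$, compatible with renumberings of the branches, that has the following property. For every $\chi$ there is an $N$ such that
\begin{equation} \label{Eq:main}
[\Sigma]=\sum_\Gamma\frac1{\ell(\Gamma)!}\,\delta_\Gamma(P_\Gamma)
\end{equation}
in $A_*(B)$, for every family that is versal of order~$N$ and has shapes of complexity at most~$\chi$. The same holds for the classes $\gamma[\Sigma]$.
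\end{theorem}

The virtual codimension of $B_\Gamma$ in $B$ is $\sum_{v\ {\rm stable}}(\ell_v-ng_v)+n\sum_a(|a|-1)$. Hence only finitely many $P_\Gamma$ with a given value of $\sum g_v$ are nonzero.

The coefficients can be written down without recursion. For a Laurent polynomial $R$ in $\nu_1,\dots,\nu_\ell$, let $[R]_+$ be the sum of its terms that have no negative exponent.

\begin{theorem} \label{Thm:formula}
For $M$ large, $R_\Gamma(\Sigma)$ is a Laurent polynomial in the~$\nu_i$. If every cluster of $\Gamma$ is a single vertex, then
$$
P_\Gamma=[R_\Gamma(\Sigma)]_+ .
$$
In general,
$$
P_\Gamma\prod_a c_n(a)^{|a|-1}=\sum_{\Gamma'}\,[R_{\Gamma'}(\Sigma)]_+\prod_a(-1)^{r_a-1}(r_a-1)!\,.
$$
Here $\Gamma'$ runs over the shapes obtained by splitting each cluster $a$ into $r_a\geq 1$ clusters, all of which inherit the Chern classes of~$a$.
\end{theorem}

The right-hand side of~\eqref{Eq:main} makes sense in any family. The next theorem says what it represents when nothing is assumed about versality.

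\begin{theorem} \label{Thm:any}
Let $Y\to S_0$ be a smooth projective family over a smooth quasi-projective variety. Let $B$ be the moduli space of $s$-pointed stable maps of given genus and positive degree to its fibers. Let $\Sigma$ be a singularity type of shape~$\Gamma_0$, and put $d={\rm vdim}\,B_{\Gamma_0}-{\rm codim}\,\Sigma$.

{\rm (a)} The limit locus $B_\Sigma$ is closed, and its components have dimension at least~$d$.

{\rm (b)} The right-hand side of~\eqref{Eq:main} is the push-forward of a class $\alpha\in A_d(B_\Sigma)$.

{\rm (c)} Over any open part of $B$ where $B_\Sigma$ has dimension~$d$, the class $\alpha$ is the sum of the components of $B_\Sigma$ with positive integer multiplicities. A component has multiplicity~$1$ if it contains a point of $B^\circ_{\Gamma_0}$ where this stack is smooth of its virtual dimension and $j$ meets the smooth part of $\Sigma$ transversally.
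\end{theorem}

Thus, if the universal expression is nonzero, the singularity or one of its limits must occur. The passage to basic classes can also be reversed.

\begin{theorem} \label{Thm:converse}
Every basic class is a universal linear combination, in the sense of Theorem~\ref{Thm:main}, of classes $\gamma[I_{\Gamma;k_1,\dots,k_\ell}]$ in which $\gamma$ has degree less than $n$ in each~$\nu_i$.
\end{theorem}

Finally, we evaluate $R_\Gamma(A_m)$ in genus~0 for all~$n$. Consider a rooted tree whose edges have nonnegative lengths. We attach a sequence $\phi_1\leq\phi_2\leq\dots$ to each vertex. At a leaf it is zero. At any other vertex it is the nondecreasing rearrangement of the numbers $\phi'_r+rl$. Here $r\geq 1$, $\phi'$ runs over the sequences of the children, and $l$ is the length of the edge to the child. (A similar merging rule governs Bhargava's factorials~\cite{Bha}.)

Let $\Gamma$ have one vertex, of genus~0, with one marked point~$x$ and $\ell\geq 2$ branches. The singular curves form a normal crossings divisor in~$S(\Gamma)$. Its cone complex parametrizes metric trees with $\ell$ leaves, rooted at the component of~$x$. Choose a smooth toroidal modification $\rho$ of $S(\Gamma)$ such that, on each cone, the order of the first $m+1$ terms at every vertex is fixed. Then the terms $\phi_1,\dots,\phi_m$ at the root define divisors $\Phi_1,\dots,\Phi_m$. The sign is such that the length of an edge defines the divisor where the corresponding node persists.

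\begin{theorem} \label{Thm:Am}
Let $\psi$ be the cotangent class at~$x$. Then
$$
R_\Gamma(A_m)=\frac{\rho_*\prod_{r=1}^m e(r\psi-\Phi_r)}{\prod_{i=1}^\ell(-\nu_i-\psi_i)} .
$$
The only other shape with all $g_v=0$ that contributes to $[A_m]$ is the single trivial vertex, with $P_\Gamma=\prod_{r=1}^m e(r\psi)$.
\end{theorem}

\begin{remark}
The order $N$ in Theorem~\ref{Thm:main} comes from a Noetherian argument, and we give no bound for it. It does not appear in Theorem~\ref{Thm:any}. We do not claim that the classes on $\oM_\Gamma$ that enter $P_\Gamma$ are tautological. For $n\geq 2$ the limit locus may have components of excess dimension, formed for instance by multiple covers.
\end{remark}

\section{From singularity classes to basic classes and back}

\subsection{Two preliminaries} \label{Ssec:thick}

The following observation supplies sections of line bundles that are negative on the ghosts.

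\begin{lemma} \label{Lem:sections}
Let $C$ be a family of projective nodal curves over an affine variety, $\cM$ a line bundle on~$C$, and $\infty$ a sum of disjoint sections through the smooth locus. For all large $m$ the restriction map
$$
H^0(C,\cM(m\infty))\to H^0(\infty,\cM(m\infty)|_\infty)
$$
is onto.
\end{lemma}

\paragraph{Proof.} The maps $H^1(C,\cM((m-1)\infty))\to H^1(C,\cM(m\infty))$ form a chain of surjections of Noetherian modules. They are therefore isomorphisms for large~$m$. \qed

\medskip

For Theorem~\ref{Thm:any} we will need Theorem~\ref{Thm:main} for maps that lie in $Y$ only up to a high order. Let $Y\subset\PP^r\times S$ be a closed embedding, and let $\sigma\colon\cA\to\cO_C$ be a map from a line bundle. Let $\cY\to C\times\PP^r$ be the deformation to the normal bundle of~$Y$, with $\sigma$ in the role of the parameter. Explicitly, if $(y,y')$ are local coordinates with $Y=\{y'=0\}$, then $\cY$ has coordinates $(y,h)$, where $h\in\cA^{\oplus(r-n)}$ and $y'=\sigma h$. It is smooth over~$C$. Over $\{\sigma=0\}$ it is the vector bundle $N_{Y/\PP^r}\otimes\cA$.

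\begin{definition}
A {\em thick family of order $N$} is a stack $B$ of sections of this~$\cY$, subject to the conditions of Section~\ref{Ssec:family} on $S$, $B$ and $L=\cO(1)$, with ghosts contracted in~$\PP^r$, such that the following hold.
\begin{itemize}
\item[(T1)] We have $\sigma=\sigma_0^q$, where $q>N$ and $\sigma_0$ vanishes along the marked sections. The bundle $\cA$ has positive degree on every ghost.
\item[(T2)] We have $H^1(H,\cA(-(N+1)z))=0$ for every union $H$ of ghosts, where $z$ is the sum of its marked and attaching points.
\item[(T3)] We have $H^1(C',f^*T(-(N+1)\sum z_i))=0$ at all points of every~$B^\circ_\Gamma$.
\end{itemize}
\end{definition}

Over $B_\Gamma$ the section $\sigma_0$ vanishes on $G$ for degree reasons, hence at all the~$z_i$. So the $N$-jets at these points lie in~$Y$, and $j$ is defined for $k\leq N$. The second arrow of~\eqref{Eq:factor} is smooth by~(T2), and $j$ is unobstructed on $B^\circ_\Gamma$ by~(T3). Singularity classes and basic classes are therefore defined as before. We call a family {\em good of order~$N$} if it is versal or thick of order~$N$.

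\subsection{Proof of Theorem~\ref{Thm:main}}

Here we prove existence, for all good families at once. Uniqueness is proved together with Theorem~\ref{Thm:formula}.

The induction requires a wider class of conditions. A {\em datum} of shape $\Gamma$ consists of a finite representable morphism $Q\to\cJ^k_\Gamma$, a vector bundle $F\to Q$, and an integral closed substack $V\subset F$. A singularity type is a datum with $Q=\cJ^k_\Gamma$ and $F=0$. For a good family put
$$
W=V\times_{\cJ^k_\Gamma}B_\Gamma,
$$
and let $W^\circ$ be the part of $W$ over~$B^\circ_\Gamma$. We get two classes on $Q\times_{\cJ^k_\Gamma}B_\Gamma$,
$$
\cl(V)=0_F^!\bigl[\overline{W^\circ}\bigr],\qquad \vir(V)=0_F^!\,j^![V],
$$
which we extend linearly to cycles on~$F$. The push-forward of $\vir(V)$ to $B$ is a basic class. Namely, it equals $\delta_\Gamma(P)$, where $P$ is the push-forward of $0_F^![V]$ to~$\cJ^k_\Gamma$. We will show that the difference of the two classes comes from deeper data that do not depend on the family.

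\paragraph{The cone.} Represent the obstruction theory of $W$ over $V\times_{\cJ^k_\Gamma}S^k_\Gamma$ by a complex of vector bundles $E_0\to E$. Then $j^![V]=0_E^![K]$, where $K\subset E$ is the cone of~\cite{BF}. We sort the components of $K$ by the shapes of their generic points. Over $W^\circ$ the map $j$ is unobstructed, so $K=E$ there, and these components contribute $\bigl[\overline{W^\circ}\bigr]$. For $\Delta>\Gamma$ let $K_\Delta$ be the part of the cycle $[K]$ whose generic points have shape~$\Delta$, up to renumbering.

Let $\cJ^N_{\Gamma,\Delta}$ be the stack of $N$-jets of shape $\Delta$ with a presentation of shape~$\Gamma$. It is finite over $\cJ^N_\Delta$, being a base change of a disjoint union of gluing maps. For $N\geq k$ it also maps to~$\cJ^k_\Gamma$. Let $H$ be the union of the ghosts that lie in~$C'$, and let $H_c$ be its connected components. The spaces
$$
O=\bigoplus_c H^1(H_c,\cO(-D))\otimes T_{f(H_c)}Y
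$$
form a vector bundle on $\cJ^N_{\Gamma,\Delta}$, because the corresponding $H^0$ have locally constant dimensions. Put
$$
Q_\Delta=Q\times_{\cJ^k_\Gamma}\cJ^N_{\Gamma,\Delta},\qquad
W_\Delta=(V\times_QQ_\Delta)\times_{\cJ^N_\Delta}B_\Delta .
$$
The map $W_\Delta\to W$ is finite. As $\Delta$ runs over its renumberings, the open parts $W^\circ_\Delta$ lying over $B^\circ_\Delta$ form an unramified covering of degree $\ell(\Delta)!$ of the stratum of this shape in~$W$. Restriction of cohomology classes from $C'$ to $H$ gives a surjection $E\to O$ over the whole of~$W_\Delta$.

For $w\in W^\circ_\Delta$ and $\eta\in E|_w$, let $\mu_w(\eta)$ be the multiplicity of the cycle $K_\Delta$ at the point~$\eta$. It is the sum of the Samuel multiplicities of the components, weighted by their coefficients.

\begin{lemma} \label{Lem:det}
Given $\Gamma$, $\Delta$ and $k$, there is an $N>k$ with the following property. For every datum and every good family of order~$N$, the function $\mu_w$ factors through~$O$. The resulting function depends only on the image of $w$ in $V\times_QQ_\Delta$, and not on the family. This image also determines whether $w$ maps to the closure of~$W^\circ$.
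\end{lemma}

Assume the lemma for the moment. A cycle is determined by its multiplicity function, and this function is preserved by smooth pull-backs. For good families of order $N$ the maps
$$
E|_{W^\circ_\Delta}\longrightarrow V\times_Q O|_{Q_\Delta}
$$
are smooth. By the lemma, the cycles $K_\Delta$ of any two families, equal or not, have the same pull-back to the fiber product of two such maps. Hence they descend to one cycle on the union of the images, which is open. Let $V_\Delta$ be its closure. It is a cycle in the bundle $F\oplus O$ over~$Q_\Delta$, that is, a combination of data of shape~$\Delta$.

Since $E\to O$ is a surjection of vector bundles on~$W_\Delta$, taking preimages under it commutes with taking closures and does not change the intersection with the zero section. Pushing forward to $Q\times_{\cJ^k_\Gamma}B_\Gamma$, we obtain
\begin{equation} \label{Eq:recursion}
\cl(V)=\vir(V)-\sum_{\Delta>\Gamma}\frac1{\ell(\Delta)!}\,\cl(V_\Delta).
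\end{equation}

Start from $V=\Sigma$ and apply~\eqref{Eq:recursion} repeatedly. Only finitely many increasing chains end at a given shape. So each shape receives a well-defined basic class, independent of the family. Averaging over the renumberings gives the classes~$P_\Gamma$. In a family of complexity at most $\chi$, the stacks $B_\Delta$ with $\chi(\Delta)>\chi$ are empty. Thus only finitely many data are used, and we take for $N$ the largest order they require. For $\gamma[\Sigma]$ we cap each identity~\eqref{Eq:recursion} with the pull-back of~$\gamma$. This proves existence. \qed

\subsection{Proof of Lemma~\ref{Lem:det}}

\paragraph{Step 1: cones of formal germs.} Let $\Lambda$ be a power series ring over~$\C$. A {\em presentation} of a formal germ $\fB$ over $\Lambda$ consists of a power series ring $\Pi$ over $\Lambda$, with maximal ideal~$\fm$, a vector space~$E$, and an element $\kappa\in\fm\otimes E$, such that $\fB=\Spf\Pi/I$ for the ideal $I$ generated by~$\kappa$. Its {\em obstruction space} is the cokernel $O$ of the differential $d\kappa$ relative to~$\Lambda$. Given a small extension $A'\to A$ of Artinian $\Lambda$-algebras and an $A$-point of~$\fB$, we get an {\em obstruction class} by evaluating $\kappa$ on a lift $\Pi\to A'$ and projecting to~$O$.

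Fix a complete local equidimensional $\Lambda$-algebra $\Lambda_V$ and a closed subset of $\Spec\Pi/I$. The normal cone of $\{\kappa=0\}$ in $\Spec\Pi\widehat\otimes_\Lambda\Lambda_V$ lies in the trivial bundle with fiber~$E$. Take its components that lie over the closed subset, and let $\mu$ be their multiplicity function on the fiber over the closed point. A perfect obstruction theory is given formally by a presentation, with the same cone and the same obstruction classes \cite[Sections 4 and~5]{BF}. We claim two things.

\begin{itemize}
\item[(i)] The function $\mu$ factors through~$O$.
\item[(ii)] Let $\fB'\to\fB$ be formally smooth over~$\Lambda$ and compatible with the closed subsets. If an isomorphism $O'\cong O$ matches the obstruction classes, then it matches $\mu'$ with~$\mu$.
\end{itemize}

Three operations do not affect~$\mu$. The first is to multiply $\kappa$ by a matrix congruent to $1$ modulo~$\fm$, which changes the cone by an automorphism that is trivial on the closed fiber. The second is to add a variable to~$\Pi$. The third is to add a variable together with the equation that sets it to zero. The last two multiply the cone by a smooth factor.

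Split $E={\rm im}(d\kappa)\oplus O$. The first component of $\kappa$ is part of a coordinate system. The first operation eliminates these coordinates from the second component, and the third removes them altogether. This proves~(i) and reduces~(ii) to the case $d\kappa=d\kappa'=0$.

By the second operation we may assume that $\fB'=\fB$. Both presentations are now minimal, so we can identify $\Pi'$ with $\Pi$ and $I'$ with~$I$. By the Artin--Rees lemma, for large $p$ the extension
$$
\Pi/(\fm I+\fm^p)\to\Pi/(I+\fm^p)
$$
has kernel $I/\fm I$. Its two obstruction classes are $\kappa$ and $\kappa'$ modulo~$\fm I$. Hence $\kappa'-\kappa\in\fm I\otimes O$, and $\kappa'$ is obtained from $\kappa$ by the first operation. This proves~(ii).

\paragraph{Step 2: the choice of~$N$.} Take $w\in W^\circ_\Delta$. Let $\Chat$ be the completion of $C'$ along $H\cup\{z_1,\dots,z_\ell\}$. It consists of $H$ and one formal disc for each branch of~$\Delta$. Replace every disc by a projective line with a point at infinity. Include the resulting pointed curve in a family $\Cbar\to\Sbar$, where $\Sbar$ is affine and smooth over the stack of pointed curves. Let $\infty$ be the sum of the sections at infinity.

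After shrinking $\Sbar$ in the \'etale topology, choose a relatively ample line bundle $\cB$ on $\Cbar$ with no $H^1$ on any subcurve of a fiber. We may assume that $\cB$ and $\cO(\infty)$ are trivial along~$\infty$. By Lemma~\ref{Lem:sections}, for all large $N$ the bundle $\cB^{-1}(N\infty-D)$ has a section $\tau$ with no zeros on~$\infty$. Finitely many such families contain all the curves that arise for the given $\Gamma$ and~$\Delta$. We fix an $N>k$ that works for all of them.

Away from $\infty$ we regard $\tau$ as a map $\cB\to\cO$. It has the following properties.
\begin{itemize}
\item It vanishes on~$D$.
\item It vanishes to order at most $N$ at the center of each disc.
\item It vanishes on~$H$, and on every flat deformation of a subcurve of~$H$, because $\cB^{-1}$ has no sections there.
\end{itemize}

\paragraph{Step 3: coordinates.} A {\em framing} of an infinitesimal deformation in $S_\Gamma$ consists of a point of $\Sbar$ over the same base, an isomorphism between the two pointed completed curves, and formal coordinates on $Y$ at each point of the finite set~$f(\Chat)$. A framing turns $f|_{\Chat}$ into an $n$-tuple of functions. In a thick family we take coordinates $(y,y')$ on~$\PP^r$ instead. Then a section over $\Chat$ is a pair $(f,h)$, where $f$ is again an $n$-tuple of functions.

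Both $S_\Gamma$ and $\oM_\Gamma\times\Sbar$ induce versal deformations of the pair $(G,\Chat)$. Therefore framed deformations are formally smooth over each of them.

Let $\cI\subset\cO_{C'}(-D)$ be the ideal of functions that vanish on $H$ and vanish to order $N+1$ at the centers of the discs. Consider a first order framed deformation that is trivial in $\oM_\Gamma\times\Sbar$. The obstruction to extending our section so that it stays constant modulo $\cI$ is a class in $H^1(C',\cI f^*T)$. {\em These classes span the whole group.} For a thick family the group is zero by~(T3). For a versal family it is spanned by the tangent vectors to the fiber of $S^N_\Delta\to\cJ^N_\Delta$. Such a vector trivializes the ghosts and provides $N$-jets of coordinates on the branches and on~$Y$. Extending these coordinates to all orders gives a framing of the required kind.

Choose finitely many first order framed deformations that span the tangent spaces of $S_\Gamma$ and of $\oM_\Gamma\times\Sbar$, and that include a spanning set of the above classes. Extend them to a framed family over a smooth formal germ~$\widetilde S$. Let $\fB$ be the formal neighborhood of our point in $B_\Gamma\times_{S_\Gamma}\widetilde S$.

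Let $\Spf\Lambda$ parametrize a point of $\oM_\Gamma\times\Sbar$ together with an $n$-tuple of functions on $D$ that satisfies the coincidences required by~$\Gamma$. The map $j$ factors through $\Spf\Lambda$. We take for $\Lambda_V$ the completed local ring, at the point given by~$w$, of the pull-back of~$V$. The obstruction theory of~\eqref{Eq:factor} gives a presentation of $\fB$ over~$\Lambda$. Its multiplicity function, for the stratum of shape~$\Delta$, is~$\mu_w$.

By the choice of~$\widetilde S$, the obstruction space of this presentation is
$$
{\rm coker}\Bigl(H^1(C',\cI f^*T)\to H^1(C',f^*T(-D))\Bigr)=H^1(H,f^*T(-D))=O .
$$
In the thick case the last equality uses~(T2), and the variations of $h$ on $G\cup D$ map to zero in~$O$. The obstruction class is the restriction to $H$ of the \v Cech cocycle formed by the differences of local lifts of $f$ with the prescribed values on~$D$. By~(i), the function $\mu_w$ factors through~$O$.

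\paragraph{Step 4: comparison of two families.} Take points $w_1,w_2$ in two good families and an isomorphism between their images in $V\times_QQ_\Delta$. We use the same $\Cbar$, $\tau$ and~$\Lambda$ for both, and choose the initial framings so that $f_1$ and $f_2$ have the same $N$-jets. By the properties of~$\tau$,
$$
f_2=f_1+\tau v_0
$$
for some $v_0\in H^0(\Chat,\cB)^n$ that vanishes on~$H$.

Let $\fR$ be the functor of triples $(b_1,b_2,v)$. Here $b_1$ and $b_2$ are points of $\fB_1$ and $\fB_2$ with the same image in $\oM_\Gamma\times\Sbar$, and $v$ is a deformation of~$v_0$ such that $f_2=f_1+\tau v$. Since $\tau$ vanishes on~$D$, the two points have the same image in $\Spf\Lambda$. The functor commutes with fiber products of Artinian rings. Its tangent space has finite dimension, because $v$ is determined by $b_1$, $b_2$ and its restriction to~$H$. By Schlessinger's criterion~\cite{Sch} it is a formal germ.

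{\em Both projections of $\fR$ are formally smooth.} Let $A'\to A$ be a small extension with kernel~$\C\varepsilon$. Take an $A$-point of $\fR$ and a lift of $b_1$ to~$A'$. Since $H^1(\Chat,\cB)=H^1(H,\cB)=0$, we can lift~$v$. This gives a lift $f_1+\tau v$ of $f_2$ over~$\Chat$. If the second family is thick, we also lift~$h$ over $\Chat$ and over~$G$, using~(T2).

Next, lift the point of $\widetilde S_2$ over the given point of $\oM_\Gamma\times\Sbar$. We look for a lift of the section over the whole of $C'$ that agrees with the chosen one modulo~$\varepsilon\cI$. Such lifts exist locally, and the obstruction to gluing them lies in $H^1(C',\cI f_2^*T)$. By Step~3, it can be made zero by changing the lift in~$\widetilde S_2$. The resulting $f_2$ differs from $f_1+\tau v$ by $\varepsilon$ times an $n$-tuple of sections of~$\cI$. Such a tuple has the form~$\tau v'$, and we replace $v$ by $v+\varepsilon v'$. Thus $\fR\to\fB_1$ is formally smooth. By symmetry, so is $\fR\to\fB_2$.

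{\em The obstruction classes agree on~$\fR$.} Indeed, adding $\tau$ times a global lift of $v$ turns local lifts of $f_1$ into local lifts of $f_2$, with the same differences and the same values on~$D$.

{\em The strata agree on~$\fR$.} Near $w_i$, consider the locus of shape $\Delta$ and the locus of all shapes deeper than~$\Gamma$. Both are described by the persistence of certain subcurves of~$H$, and by equalities among the values of $f_i$ on these subcurves and at the points~$z_1,\dots,z_\ell$. As $\tau$ vanishes on all of them, the conditions are the same for $f_1$ and~$f_2$.

Now (ii) gives $\mu_{w_1}=\mu_{w_2}$. Finally, a point lies in the closure of $W^\circ$ exactly when its formal neighborhood in $W$ is not contained, as a set, in the locus of deeper shapes. This can be tested after pulling back to~$\fR$. \qed

\subsection{Proof of Theorem~\ref{Thm:formula}}

Let $(P_\Gamma)$ be any collection with the property of Theorem~\ref{Thm:main}. We will show that it is given by the stated formula, which also proves that it is unique.

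Put $Z=Z(\Gamma)$, with $M$ large. Apply~\eqref{Eq:main} to the bundles with fiber $Z$ over products of projective spaces. It follows that~\eqref{Eq:main} holds in the equivariant Chow group of~$Z$. We apply $\iota_*^{-1}$ to both sides and multiply by the product in~\eqref{Eq:R}.

Consider the term of a shape~$\Gamma'$. By virtual localization~\cite{GP}, the class $[Z_{\Gamma'}]^\vir$ is the sum, over the fixed components, of their virtual classes divided by the Euler classes of their virtual normal bundles. A fixed point of $Z_{\Gamma'}$ is a curve $G\in\oM_\Gamma$ with its $\ell$ projective lines, the zero function, and a presentation of shape $\Gamma'$. This presentation singles out a subcurve $G'\subset G$. Let $G''$ be the union of the other components of~$G$. The virtual normal bundle has three parts.

\begin{itemize}
\item The coefficients of $w_i,\dots,w_i^M$ on the projective lines. Their Euler class $\prod_{i,r}e_i(r\nu_i)$ cancels the same factor in~\eqref{Eq:R}.
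\item The smoothings of the nodes at which lines are attached to~$G''$, with Euler classes $-\nu_i-\psi_i$.
\item The positions of the clusters, and the deformations and obstructions of the function on~$G''$. Their weights do not involve the~$\nu_i$.
\end{itemize}

In particular, every contribution is a Laurent polynomial in the~$\nu_i$.

Suppose that $G''$ is not empty. Each connected component of $C'$ has positive degree, so some line, say the $i$th, is attached to~$G''$. This line contains none of the points $z_1,z_2,\dots$ of the presentation. Hence the restriction of $P_{\Gamma'}$ does not involve~$\nu_i$. The contribution therefore depends on $\nu_i$ only through the factor $1/(-\nu_i-\psi_i)$, and it is annihilated by~$[\ ]_+$.

If $G''$ is empty, the presentation amounts to a numbering of the branches and a splitting of the clusters. The $\ell!$ numberings cancel the factor~$1/\ell!$. Of the third part only the positions remain, giving one factor $c_n$ for each new cluster. We obtain
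$$
[R_\Gamma(\Sigma)]_+=\sum_{\Gamma'}P_{\Gamma'}\prod_{a'}c_n(a')^{|a'|-1},
$$
where $\Gamma'$ runs over the splittings of the clusters of~$\Gamma$, and $a'$ over the clusters of~$\Gamma'$. M\"obius inversion on the lattice of set partitions gives the formula. It determines~$P_\Gamma$, because $c_n(a)$ is not a zero divisor in $A^*(\cJ_\Gamma)$. The same argument applies to~$\gamma[\Sigma]$. \qed

\begin{remark} \label{Rem:rational}
Suppose that all vertices of the shape of $\Sigma$ carry marked points, and that $\Gamma$ has a vertex $v$ of genus~0 that carries none. Then $P_\Gamma=0$. Indeed, $Z(\Gamma)$ is a product in which the factor of $v$ is smooth, and $[\Sigma]$ is pulled back from the other factor. So $R_\Gamma(\Sigma)$ depends on the branches at $v$ only through $1/\prod(-\nu_i-\psi_i)$. The same is true after splitting the clusters. This explains why only the ghost that contains the marked point appears in~\cite{KLZ}.
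\end{remark}

\subsection{Proof of Theorem~\ref{Thm:any}}

We will cut the moduli space out of a thick family. Fix a very ample bundle $\cO_Y(1)$. We may take for $B$ the space of all maps of the given genus and degree.

Let $\fP$ be the stack of connected pointed nodal curves of this genus with a line bundle $\cL$ of this degree, such that $\cL$ is nonnegative on each component and the components of degree~0 are stable. It is of finite type and smooth over the stack of curves. Since $\omega_{\log}\otimes\cL^3$ is ample, the Hilbert scheme presents $\fP$ as the quotient of a quasi-projective scheme by a linearized group action. So coherent sheaves on $\fP$ are quotients of vector bundles.

The subcurves of degree~0 have bounded complexity. We fix an $N$ that is large enough for Theorem~\ref{Thm:main} and Lemma~\ref{Lem:det} in this range.

\paragraph{The section~$\sigma$.} Put $\cA_0=\omega_{\log}\otimes\cL^{-b}$. Let $\cal F$ be the direct image on $\fP$ of $\cA_0^{-1}(-\sum x_i)$, where the $x_i$ are the marked points. We claim that, on any component of positive degree of any fiber, the local sections of $\cal F$ span a space whose dimension tends to infinity with~$b$, uniformly on~$\fP$.

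Locally, choose a sum $\infty$ of disjoint sections with the same multidegree as~$\cL$. Then $\cL^b(-b\infty)$ has multidegree~0. Line bundles of multidegree~0 form a stack of finite type, and we apply Lemma~\ref{Lem:sections} on finitely many affine charts that cover it. We get an integer $m_0$, independent of~$b$, such that for $m_0\leq m\leq b$ the bundle
$$
\cA_0^{-1}\Bigl(-\sum x_i-(b-m)\infty\Bigr)
$$
has, locally on the base, a section with no zeros on~$\infty$. These $b-m_0+1$ sections are linearly independent on each component of positive degree. This proves the claim.

Choose a vector bundle on $\fP$ that maps onto~$\cal F$. Over its total space we have a tautological map $\sigma_0\colon\cA_0\to\cO_C$. Let $S$ be the product of $S_0$ with the open set where $\sigma_0$ does not vanish identically on any component of positive degree. The bundle $f^*\cO_Y(1)$ maps $B$ to~$\fP$. Put
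$$
B^+=B\times_{\fP\times S_0}S .
$$
This is an open subset of a vector bundle over~$B$. For large $b$ its complement has codimension greater than $\dim B+1$ in every fiber. Hence, for any stack finite over~$B$, the pull-back to its base change is an isomorphism on Chow groups of nonnegative dimension.

\paragraph{The thick family.} Put $\cA=\cA_0^q$ and $\sigma=\sigma_0^q$, with $q\gg N$. Embed $Y$ in $\PP^r\times S_0$ by $\cO_Y(p)$, with $p\gg bq$, and form $\cY$ as in Section~\ref{Ssec:thick}. Let $\cZ$ be the stack of sections of $\cY$ for which $f^*\cO(1)$ has the multidegree of~$\cL^p$. It is quasi-projective over~$S$. It is Deligne--Mumford, because the map to $\PP^r$ is stable and only finitely many scalar automorphisms of $\cL$ preserve~$\sigma_0$.

Condition (T1) is clear, and (T2) holds since $\cA$ has degree at least $q$ on each ghost. The bundle $f^*\cO(1)\otimes\cA$ has large degree on every component. The natural maps
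$$
\bigl(\cO(1)\otimes\cA\bigr)^{\oplus(r+1)}\to T_{\PP^r}\otimes\cA\to T_{\cY/C}
$$
are onto where $\sigma\neq 0$, which gives~(T3). So $\cZ$ is thick of order~$N$, and~\eqref{Eq:main} holds on it.

\paragraph{Restriction to~$B$.} Inside $\cY$ we have $C\times_{S_0}Y=\{h=0\}$, with the exact sequence
\begin{equation} \label{Eq:normal}
0\to T_{Y/S_0}\to T_{\cY/C}\to N_{Y/\PP^r}\otimes\cA\to 0 .
\end{equation}
The sections that lie in it form a closed substack $B^{++}\subset\cZ$. It is smooth over~$B$: its points are stable maps to $Y$ together with a point of $S$ such that $\cL$ has the multidegree of $f^*\cO_Y(1)$.

The last term of~\eqref{Eq:normal} is a quotient of a sum of copies of $\cO(1)\otimes\cA$, so it has no $H^1$ on the curves. Its spaces $H^0$ thus form a vector bundle, which is a perfect obstruction theory for $B^{++}\subset\cZ$. By~\eqref{Eq:normal}, it is compatible with the obstruction theories of $B^{++}_\Gamma$ and $\cZ_\Gamma$ for every~$\Gamma$. Further, $B^+\to B^{++}$ is a base change of the diagonal of $\fP$ over the stack of curves, so it has a Gysin map.

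Composing, we get a virtual pull-back $\theta^!$ along $\theta\colon B^+\to\cZ$. It takes $[\cZ_\Gamma]^\vir$ to the flat pull-back of $[B_\Gamma]^\vir$. Hence it takes every basic class of $\cZ$ to the pull-back of the same basic class of~$B$. The right-hand side of~\eqref{Eq:main} therefore pulls back to $U_*\theta^![\Sigma(\cZ)]$.

Every jet occurs in a local model. So by the last assertion of Lemma~\ref{Lem:det}, the preimages of $\Sigma(\cZ)$ and of $B_\Sigma$ in $B^+_{\Gamma_0}$ coincide. Hence $B_\Sigma$ is closed, and $\theta^![\Sigma(\cZ)]$ is the pull-back of a class $\alpha\in A_d(B_\Sigma)$. (If $d<0$ we take $\alpha=0$.) This proves~(b).

Locally, $\theta^!$ is a smooth pull-back followed by the intersection with the zero section of a vector bundle. The dimension bound in~(a) follows from Krull's theorem. If the dimension is~$d$, the intersection is proper, and its multiplicities are positive integers by~\cite[Proposition~7.1]{Ful}. Over $\cZ^\circ_{\Gamma_0}$ we have $[\Sigma(\cZ)]=j^![\Sigma]$. So $\alpha=j^![\Sigma]$ over $B^\circ_{\Gamma_0}$, and this class has multiplicity~1 at a transversal point. \qed

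\subsection{Proof of Theorem~\ref{Thm:converse}}

The class of $I_{\Gamma;k_1,\dots,k_\ell}$ in $A^*(\cJ_\Gamma)$ is $\prod_i\prod_{r=1}^{k_i-1}e_i(r\nu_i)$. By~\eqref{Eq:recursion},
$$
\gamma[I_{\Gamma;k_1,\dots,k_\ell}]=\delta_\Gamma\Bigl(\gamma\prod_{i=1}^\ell\prod_{r=1}^{k_i-1}e_i(r\nu_i)\Bigr)+\mbox{basic classes of deeper shapes}.
$$
Among the polynomials $\nu^p\prod_{r=1}^{k-1}e(r\nu)$ with $k\geq 1$ and $0\leq p<n$, there is exactly one of each degree in~$\nu$, and its leading coefficient is a nonzero integer. So the arguments of $\delta_\Gamma$ above span $A^*(\cJ_\Gamma)$. We can therefore replace any basic class by singularity classes of the required form plus deeper basic classes, and repeat. In bounded complexity the process ends after finitely many steps. \qed

\section{Ramification points in genus~0}

\subsection{Potentials on a tree}

Consider a rooted metric tree. For vertices $i$ and~$j$, let $\langle i,j\rangle$ be the length of the common part of the paths from the root to them. For a vector $\bk=(k_1,\dots,k_\ell)$ of nonnegative integers indexed by the leaves, put
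$$
u_j(\bk)=\sum_i k_i\langle i,j\rangle .
$$
Following the recursive definition down the tree, each term $\phi_r$ of the sequence at the root comes from a leaf~$i_r$. (In case of ties we keep the terms of each child in their order.) Let ${\bf 1}_j$ be the $j$th unit vector, and put $\bk(r)={\bf 1}_{i_1}+\dots+{\bf 1}_{i_r}$ and $\phi_0=0$.

\begin{lemma} \label{Lem:tree}
For all $r\geq 0$ and all leaves $i$ and $j$ we have

{\rm (a)} $u_i(\bk(r))\leq\phi_r$;

{\rm (b)} $u_j(\bk(r)+{\bf 1}_j)\geq\phi_{r+1}$, with equality for $j=i_{r+1}$;

{\rm (c)} $u_i(\bk(r)+{\bf 1}_j)\leq u_j(\bk(r)+{\bf 1}_j)$.
\end{lemma}

\paragraph{Proof.} We use induction on the tree. For a single leaf everything is zero. Suppose that $p$ of the first $r$ terms come from a child at distance~$l$, and mark the quantities of its subtree with a prime. For a leaf $j$ of this subtree,
\begin{align*}
u_j(\bk(r))&=pl+u'_j(\bk'(p))\leq pl+\phi'_p\leq\phi_r,\\
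u_j(\bk(r)+{\bf 1}_j)&=(p+1)l+u'_j(\bk'(p)+{\bf 1}_j)\geq(p+1)l+\phi'_{p+1}\geq\phi_{r+1}.
\end{align*}
Both inequalities in the second line are equalities for $j=i_{r+1}$. This gives (a) and~(b). If $i$ lies in the same subtree as~$j$, then (c) holds by induction. Otherwise adding ${\bf 1}_j$ does not change~$u_i$, and (c) follows from (a) and~(b). \qed

\subsection{Proof of Theorem~\ref{Thm:Am}}

We describe, on the modification, the $m$-jets at $x$ of the functions that form the local model. By the torus action it is enough to work near a point over the zero section of~$S(\Gamma)$. There the leaves $i_1,\dots,i_m$ are fixed, and Lemma~\ref{Lem:tree} holds on the whole cone of this point. We write $t^\phi$ for a local equation of the divisor of a linear function~$\phi$.

Let $\zeta_i$ be the rational function that has, on the generic fiber, a simple pole at~$\infty_i$ and a simple zero at~$x$, with derivative~1 in a fixed local coordinate. On the component $v$ of the special fiber, $t^{\langle i,v\rangle}\zeta_i$ is generically a unit. Suppose that the maximum of $u_i(\bk)$ over the leaves is attained at $i=j$, and put
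$$
g_{\bk,j}=t^{u_j(\bk)}\prod_i\zeta_i^{k_i}.
$$
The potential increases towards the leaves, and the total space of the curve is normal. So $g_{\bk,j}$ is a section of $\cO(\sum k_i\infty_i)$. Its pole at $\infty_j$ has order exactly $k_j$ in every fiber. Its expansion at $x$ starts in degree $\sum k_i$, with the coefficient~$t^{u_j(\bk)}$.

By Lemma~\ref{Lem:tree}(c), this applies to the factors in the list
$$
1;\qquad g_{\bk(r),i_r}\quad(1\leq r\leq m);\qquad
g_{\bk(m)+{\bf 1}_j,\,j}\cdot g_{{\bf 1}_j,\,j}^{\,p}\quad(0\leq p<M-k_j(m)).
$$
The list is triangular with respect to the orders of the poles. Hence it is a basis of the bundle of functions with poles of order at most~$M$. The functions of the third group have zero $m$-jets at~$x$. By Lemma~\ref{Lem:tree}(b), the $r$th function of the second group starts in degree $r$ with the coefficient~$t^{\phi_r}$.

Thus the map that sends a function to the nonconstant part of its $m$-jet has a locally free image. This image is filtered, with quotients $(T_x^*)^{\otimes r}(-\Phi_r)$ for $1\leq r\leq m$. Taking $n$ copies of the kernel, we get a subbundle of the pull-back of $Z(\Gamma)$ with class $\prod_r e(r\psi-\Phi_r)$. It maps birationally onto the locus $A_m(Z(\Gamma))$. Pushing forward by $\rho$ gives the formula.

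For the single trivial vertex the locus is a linear subspace of class $\prod_r e(r\psi)$. The remaining shapes of genus~0 do not contribute, by Remark~\ref{Rem:rational}. \qed

\section{Appendix: sample computations}

\subsection{The type $A_m$ and a ghost with two branches}

For $\ell=2$ the space $S(\Gamma)$ is a plane, and $\psi=\psi_i=0$. Let $l_1,l_2$ be the two lengths, and let $p+q=m$. The first $m$ terms of the sequence are $l_1,\dots,pl_1$ and $l_2,\dots,ql_2$ on the cone
$$
(p+1)l_1\geq ql_2,\qquad (q+1)l_2\geq pl_1 .
$$
The two linear forms that define it have determinant $m+1$. Put $E_p(\nu)=\prod_{r=1}^p e(r\nu)$. Localization on this toric surface~\cite{Bri} gives
$$
P_\Gamma=\left[\sum_{p+q=m}\frac{(m+1)\,E_p(\nu_1)\,E_q(\nu_2)}{\bigl((p+1)\nu_1-q\nu_2\bigr)\bigl((q+1)\nu_2-p\nu_1\bigr)}\right]_+ .
$$
Here are the first values.

\begin{itemize}
\item For $n=1$, $m=2$: $P_\Gamma=-1$.
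\item For $n=1$, $m=3$: $P_\Gamma=-2(\nu_1+\nu_2)+5\xi$.
\item For $n=2$, $m=1$ (the ordinary cusp): $P_\Gamma=-1$.
\item For $n=2$, $m=2$ (the cusp $(w^3,w^4)$):
$$
P_\Gamma=-\bigl(2\nu_1^2+\nu_1\nu_2+2\nu_2^2+3c_1(\nu_1+\nu_2)+c_1^2+4c_2\bigr).
$$
\end{itemize}

With the factor $1/2!$, the first two values give the terms $-\frac12\delta_{0,0}$ of $a_2$ and $-2\delta_{0,1}+\frac52\xi\delta_{0,0}$ of $a_3$ in the appendix of~\cite{KLZ}.

\subsection{Double points}

Let $s=2$, and let $\Sigma$ be the condition $f(x_1)=f(x_2)$. Let $\Gamma$ have one vertex of genus~0, with both marked points and one branch. The local model consists of polynomials $f(w)$, with the marked points at $w=0$ and $w=t$. The singularity locus is given by $(f(t)-f(0))/t=0$ and has class~$e(\nu)$. Hence $R_\Gamma=-e(\nu)/\nu$ and
$$
P_\Gamma=-(\nu^{n-1}+c_1\nu^{n-2}+\dots+c_{n-1}).
$$
This is the correction term of the classical double point formula~\cite[Section~9.3]{Ful}.

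\subsection{An elliptic ghost}

Let $s=0$, and let $\Sigma$ have the empty shape, so that $[\Sigma]$ is the class of the closure of the maps without ghosts. Let $\Gamma$ have one vertex of genus~1 with one branch. In a flat coordinate $u$ a function has principal part $\sum a_r(t/u)^r$, and the only constraint is the residue condition $ta_1=0$. The singularity locus is the component $a_1=0$. Hence
$$
R_\Gamma=\frac{e(\nu)}{-\nu-\psi_1},\qquad P_\Gamma=-\frac{e(\nu)-e(-\psi_1)}{\nu+\psi_1}.
$$
For $n=3$ the coefficient of $\psi_1$ is $\nu+c_1$. Integrating over $\oM_{1,1}$ and over a rational curve of class $\beta$ gives $(c_1\cdot\beta-2)/24$. This is the constant in Zinger's comparison of the reduced and standard genus~1 invariants of a threefold~\cite{Z2}.

\begin{thebibliography}{99}

\bibitem{AMS} {\bf M. Abouzaid, M. McLean, I. Smith.} {\em Complex cobordism, Hamiltonian loops and global Kuranishi charts.} -- \texttt{arXiv:2110.14320}.

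\bibitem{BF} {\bf K. Behrend, B. Fantechi.} {\em The intrinsic normal cone.} -- Invent. Math. {\bf 128} (1997), 45--88.

\bibitem{Bha} {\bf M. Bhargava.} {\em $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings.} -- J. Reine Angew. Math. {\bf 490} (1997), 101--127.

\bibitem{Bri} {\bf M. Brion.} {\em Equivariant Chow groups for torus actions.} -- Transform. Groups {\bf 2} (1997), 225--267.

\bibitem{CL} {\bf H.-L. Chang, J. Li.} {\em Gromov--Witten invariants of stable maps with fields.} -- Int. Math. Res. Not. (2012), 4163--4217.

\bibitem{CM} {\bf T. Coates, C. Manolache.} {\em A splitting of the virtual class for genus one stable maps.} -- \texttt{arXiv:1809.04162}.

\bibitem{CMMP} {\bf A. Cobos Rabano, E. Mann, C. Manolache, R. Picciotto.} {\em Higher genus reduced Gromov--Witten invariants via desingularizations of sheaves.} -- \texttt{arXiv:2310.06727}.

\bibitem{ELSV} {\bf T. Ekedahl, S. Lando, M. Shapiro, A. Vainshtein.} {\em Hurwitz numbers and intersections on moduli spaces of curves.} -- Invent. Math. {\bf 146} (2001), 297--327.

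\bibitem{Ful} {\bf W. Fulton.} {\em Intersection theory.} -- Second edition, Springer, 1998.

\bibitem{GP} {\bf T. Graber, R. Pandharipande.} {\em Localization of virtual classes.} -- Invent. Math. {\bf 135} (1999), 487--518.

\bibitem{Kaz} {\bf M. Kazarian.} {\em Multisingularities, cobordisms, and enumerative geometry.} -- Uspekhi Mat. Nauk {\bf 58} (2003), 29--88.

\bibitem{KL} {\bf M. Kazarian, S. Lando.} {\em Thom polynomials for maps of curves with isolated singularities.} -- \texttt{arXiv:0706.1523}.

\bibitem{KLZ} {\bf M. Kazarian, S. Lando, D. Zvonkine.} {\em Universal cohomological expressions for singularities in families of genus~0 stable maps.} -- \texttt{arXiv:1512.03285}.

\bibitem{KLZ2} {\bf M. Kazarian, S. Lando, D. Zvonkine.} {\em Double Hurwitz numbers and multisingularity loci in genus~0.} -- \texttt{arXiv:1908.00455}.

\bibitem{Kre} {\bf A. Kresch.} {\em Cycle groups for Artin stacks.} -- Invent. Math. {\bf 138} (1999), 495--536.

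\bibitem{Man} {\bf C. Manolache.} {\em Virtual pull-backs.} -- J. Algebraic Geom. {\bf 21} (2012), 201--245.

\bibitem{NS} {\bf D. Nesterov, M. Schimpf}, with an appendix by J. Schmitt. {\em Admissible covers and stable maps.} -- \texttt{arXiv:2505.03487}.

\bibitem{Pis} {\bf J. V. Pissolato.} {\em On Thom polynomials for $\cal A$-singularities of parametric curves and degeneracy loci formulas.} -- \texttt{arXiv:2610.35922}.

\bibitem{RS} {\bf F. Rezaee, M. Swaminathan.} {\em An obstruction to smoothing stable maps.} -- \texttt{arXiv:2407.01845}.

\bibitem{Rim} {\bf R. Rim\'anyi.} {\em Thom polynomials, symmetries and incidences of singularities.} -- Invent. Math. {\bf 143} (2001), 499--521.

\bibitem{Sch} {\bf M. Schlessinger.} {\em Functors of Artin rings.} -- Trans. Amer. Math. Soc. {\bf 130} (1968), 208--222.

\bibitem{Thom} {\bf R. Thom.} {\em Les singularit\'es des applications diff\'erentiables.} -- Ann. Inst. Fourier {\bf 6} (1956), 43--87.

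\bibitem{Z1} {\bf A. Zinger.} {\em Counting rational curves of arbitrary shape in projective spaces.} -- Geom. Topol. {\bf 9} (2005), 571--697.

\bibitem{Z2} {\bf A. Zinger.} {\em Standard versus reduced genus-one Gromov--Witten invariants.} -- Geom. Topol. {\bf 12} (2008), 1203--1241.

\end{thebibliography}
\end{document}
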